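\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Hy{{\mathbb H}}
\def\DD{\overline{\Delta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Complete proper polyharmonic submanifolds of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Chen--Maeta conjecture fails in hyperbolic space, even for complete submanifolds. For every $m\geq3$ and every sufficiently large $r$ we construct a complete, homogeneous, non-minimal $r$-harmonic submanifold of dimension $m$ in $\Hy^{m+9}$. Its mean curvature and the norm of its second fundamental form are constant, so the non-existence theorem of Montaldo, Oniciuc and Ratto for hypersurfaces does not extend to higher codimension. For every $r\geq3$ we also construct closed proper $r$-harmonic curves in negatively curved manifolds, which may be chosen compact or Cartan--Hadamard. Thus Jiang's theorem on biharmonic maps from closed manifolds has no analogue in any higher order.
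\end{abstract}

\subjclass[2020]{Primary: 58E20; Secondary: 53C43, 53C42.}
\keywords{$r$-harmonic maps, the Chen--Maeta conjecture, hyperbolic space, homogeneous submanifolds}
\maketitle

\section{Introduction and statement of the results}

Let $\varphi:M^m\to N$ be a smooth map between Riemannian manifolds, with tension field $\tau(\varphi)$, and let $\DD=\nabla^*\nabla$ be the rough Laplacian of $\varphi^{-1}TN$. The energies of order $r\geq2$ are
\[
E_{2s}(\varphi)=\frac12\int_M|\DD^{s-1}\tau(\varphi)|^2\,dV,\qquad
E_{2s+1}(\varphi)=\frac12\int_M|\nabla\DD^{s-1}\tau(\varphi)|^2\,dV .
\]
A map is \emph{$r$-harmonic} if it is critical for $E_r$ under compactly supported variations. A submanifold is $r$-harmonic if the isometric immersion which defines it is an $r$-harmonic map. For a submanifold $\tau(\varphi)=m\mathbf H$, where $\mathbf H$ is the mean curvature vector field. Hence minimal submanifolds are $r$-harmonic for all $r$, and the other $r$-harmonic submanifolds are called \emph{proper}.

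Spheres contain many proper examples, and a central question of the theory is whether nonpositive curvature excludes them. In Euclidean space this was conjectured by Chen \cite{Chen} for $r=2$ and by Maeta \cite{Maeta} for all $r$. For $r=2$ the conjecture was extended to all nonpositively curved spaces in \cite{CMO}.

Much is known when $r=2$. Jiang \cite{Jiang} proved that a biharmonic map from a closed manifold into a nonpositively curved manifold is harmonic. Ou and Tang \cite{OT} found proper biharmonic submanifolds in incomplete spaces of variable negative curvature. In Euclidean space and in the hyperbolic space $\Hy^n$ of curvature $-1$, Fu, Hong and Yang recently proved minimality for biharmonic hypersurfaces, and for biharmonic submanifolds with parallel normalized mean curvature vector field \cite{FHY1,FHY2}.

For $r\geq3$, Fu, Luo and Yang \cite{FLY} have just found proper $r$-harmonic cones in Euclidean space. These are incomplete, and the authors point out that they do not address the conjecture for complete submanifolds. In hyperbolic space the known results all give minimality. This is the case for triharmonic submanifolds which are complete and satisfy integrability conditions \cite{MNU}, and for triharmonic hypersurfaces with constant mean curvature \cite{CG,FY}. For arbitrary $r$, Montaldo, Oniciuc and Ratto proved the following result, which is our starting point.

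\begin{theorem}[\cite{MOR}]\label{Th-MOR}
Let $r\geq3$. An $r$-harmonic hypersurface of $\R^{m+1}$ or $\Hy^{m+1}$ is minimal if its mean curvature and the norm of its shape operator are constant.
\end{theorem}

Our main result shows that the situation is different in higher codimension. We denote by $B$ the second fundamental form, and by $\Hy^n(-\sigma^2)$ the hyperbolic space of curvature $-\sigma^2$.

\begin{theorem}\label{Th-main}
For every $m\geq3$ there exists $r_0=r_0(m)$ with the following property. For every $r\geq r_0$ there are $\sigma>0$ and a proper $r$-harmonic isometric immersion
\[
\varphi:\Hy^{m-1}(-\sigma^2)\times\R\longrightarrow\Hy^{m+9}
\]
whose image is an orbit of a group of isometries. In particular, the submanifold is complete, and $|\mathbf H|$ and $|B|$ are positive constants.
\end{theorem}

To our knowledge, these are the first proper $r$-harmonic submanifolds of hyperbolic space, even locally. They also appear to be the first complete ones in any space form of nonpositive curvature. As $r\to\infty$ they converge, smoothly on compact sets, to the universal covering of an isoparametric hypersurface of a totally geodesic $\Hy^{m+1}$. By Theorem~\ref{Th-MOR}, this limit is not $r$-harmonic for any $r\geq 3$.

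Some restriction on $r$ is necessary in Theorem~\ref{Th-main}. This follows from a simple pointwise variant of the result of \cite{MNU}, which applies to all homogeneous submanifolds.

\begin{proposition}\label{Prop-tri}
Let $M^m$, $m\geq2$, be a complete triharmonic submanifold of $\Hy^n$. If $B$ and $\DD\mathbf H$ are bounded, then $M^m$ is minimal.
\end{proposition}

If the curvature is allowed to vary, then there are compact examples of every order $r\geq3$.

\begin{theorem}\label{Th-closed}
Let $(N^4,g)$ be a hyperbolic manifold, let $\mathcal U\subset N$ be a nonempty open set, and let $r\geq3$. There is a metric of negative sectional curvature on $N$, equal to $g$ outside a compact subset of $\mathcal U$, for which $\mathcal U$ contains a closed embedded proper $r$-harmonic curve. Given $\epsilon>0$, if $r$ is large enough the sectional curvatures can be taken in $(-1-\epsilon,-1+\epsilon)$.
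\end{theorem}

Here $N$ may be compact, or it may be $\Hy^4$. So Jiang's theorem fails for every $r\geq3$, even for isometric embeddings. For curves, $E_r$ coincides with the Eells--Sampson energy $\frac12\int|(d+d^*)^r\varphi|^2$ (see \cite{MOR}), and Theorem~\ref{Th-closed} holds for that functional too.

Let us describe the idea behind Theorem~\ref{Th-main}. Under the hypotheses of Theorem~\ref{Th-MOR}, $\mathbf H$ is an eigensection of $\DD$ and all the terms of the $r$-harmonicity equation have the same sign. We use instead the orbits of a solvable group which is not unimodular. On the invariant sections $\DD$ is then not symmetric, and it has non-real eigenvalues. We add two small oscillations to an isoparametric hypersurface, in such a way that the new eigenvalues have almost the same modulus as the original one. Moving them by $O(1/r)$ changes the arguments of their $r$-th powers at will, and this freedom allows us to solve the equation.

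Section~\ref{Sec-general} contains the general formulas and the proof of Proposition~\ref{Prop-tri}. Theorems~\ref{Th-main} and \ref{Th-closed} are proved in Sections~\ref{Sec-main} and \ref{Sec-closed}.

\section{The $r$-tension field and the triharmonic case}\label{Sec-general}

We use the nonnegative Laplacian $\Delta$ and write $W_j=\DD^j\tau(\varphi)$. A map is $r$-harmonic if and only if its $r$-tension field vanishes. The formulas for even and odd $r$ (see \cite{Maeta} and \cite[Section~2]{MOR}) can be written together as
\begin{equation}\label{tau-general}
\tau_r(\varphi)=W_{r-1}-R^N(W_{r-2},d\varphi(e_i))d\varphi(e_i)-\sum_{j+l=r-3}R^N(\nabla_{e_i}W_j,W_l)d\varphi(e_i).
\end{equation}
Here $j,l\geq0$, and we sum over an orthonormal frame $\{e_i\}$. In $\Hy^n$ we have $R^N(X,Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$. So for a submanifold of $\Hy^n$, denoting by $\top$ the tangential part,
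\begin{equation}\label{tau-hyp}
\tau_r(\varphi)=W_{r-1}+mW_{r-2}-W_{r-2}^\top+\sum_{j+l=r-3}\Big(\nabla_{W_l^\top}W_j-\langle\nabla W_j,d\varphi\rangle W_l\Big).
\end{equation}

We regard $\Hy^n$ as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in Minkowski space. Sections of $\varphi^{-1}T\Hy^n$ are then vector-valued functions $W$ with $\langle W,\varphi\rangle=0$, and
\begin{equation}\label{ambient}
\begin{gathered}
\tau(\varphi)=-\Delta\varphi-m\varphi,\qquad \nabla_XW=dW(X)-\langle W,d\varphi(X)\rangle\varphi,\\
\DD W=\Delta W+\langle\Delta W,\varphi\rangle\varphi+W^\top .
\end{gathered}
\end{equation}
Applying $\Delta$ to $\langle W,\varphi\rangle=0$ gives $\langle\Delta W,\varphi\rangle=2\langle\nabla W,d\varphi\rangle+\langle W,\tau(\varphi)\rangle$. Since $\operatorname{div}W^\top=\langle\nabla W,d\varphi\rangle+\langle W,\tau(\varphi)\rangle$, it follows that
\begin{equation}\label{div}
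\langle\nabla W,d\varphi\rangle=\langle\Delta W,\varphi\rangle-\operatorname{div}W^\top .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop-tri}]
Since $W_0$ is normal, $\langle\nabla W_0,d\varphi\rangle=-|W_0|^2$, and so $|\nabla W_0|^2\geq|W_0|^4/m$. By \eqref{tau-hyp}, the triharmonic equation is $\DD W_1+mW_1-W_1^\top+|W_0|^2W_0=0$. Taking the inner product with $W_1=\DD W_0$, we find that $\psi=\frac12|W_1|^2+\frac14|W_0|^4$ satisfies
\begin{align*}
-\Delta\psi&=|\nabla W_1|^2+m|W_1|^2-|W_1^\top|^2+|W_0|^2|\nabla W_0|^2+\tfrac12\big|\nabla|W_0|^2\big|^2\\
&\geq(m-1)|W_1|^2+|W_0|^6/m .
\end{align*}
The function $\psi$ is bounded and the Ricci curvature of $M$ is bounded below. The Omori--Yau principle \cite{Yau} gives a sequence of points along which $\psi\to\sup\psi$ and $\limsup(-\Delta\psi)\leq0$. Hence $\sup\psi=0$.
\end{proof}

\section{Proof of the result on homogeneous submanifolds}\label{Sec-main}

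Throughout this section
\[
k=m-2\geq1,\qquad h=\frac{m-1}2,\qquad \nu=h+1\geq2,\qquad \Lambda=h+2 .
\]

\subsection{A family of orbits}
We equip $\R\times\R^k\times\R$ with the Lorentzian quadratic form $-x_-x_++|x'|^2$, and take its orthogonal sum with $\C\oplus\C^2\oplus\C^2=\R^{10}$. This Minkowski space contains $\Hy^{m+9}$.

Our parameters are real numbers $\eta_1,\eta_2,\zeta_1,\zeta_2$ and small numbers $w_1,w_2>0$. They determine positive numbers $c,\sigma,\zeta_0,b$ by
\[
c^2=2+2\sum_{j=1}^2w_j,\qquad c^2\sigma^2=1-2\sum_{j=1}^2w_j\eta_j^2,\qquad \zeta_0^2=1-2\sum_{j=1}^2w_j\zeta_j^2,\qquad b=k\sigma .
\]
For $(t,\theta,y)\in\R\times\R\times\R^k$ we define
\begin{gather*}
p=\big(e^{\sigma t},\,e^{\sigma t}y,\,e^{-\sigma t}+e^{\sigma t}|y|^2\big),\qquad q=\big(0,0,2e^{-\sigma t}\big),\\
\varphi_0=e^{i\zeta_0\theta}\in\C,\qquad \varphi_j=\sqrt{w_j}\,e^{i\eta_jt}\big(e^{i\zeta_j\theta},e^{-i\zeta_j\theta}\big)\in\C^2\quad(j=1,2).
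\end{gather*}
Placing each term in its own summand, we set
\begin{equation}\label{ansatz}
\varphi=c\,p+\varphi_0+\varphi_1+\varphi_2 .
\end{equation}
We have $\langle p,p\rangle=\langle p,q\rangle=-1$ and $\langle q,q\rangle=0$. The map $\varphi$ takes values in $\Hy^{m+9}$, and it induces the metric
\[
dt^2+d\theta^2+c^2e^{2\sigma t}|dy|^2
\]
of $\Hy^{m-1}(-\sigma^2)\times\R$. The transformations $(t,\theta,y)\mapsto(t+t',\theta+\theta',e^{-\sigma t'}y+y')$ act transitively, and they are induced by isometries of $\Hy^{m+9}$. So the image of $\varphi$ is an orbit.

For this metric $\operatorname{div}\partial_t=b$ and $\Delta=-\partial_t^2-b\,\partial_t-\partial_\theta^2-c^{-2}e^{-2\sigma t}\sum\partial_{y_i}^2$. We let the index $j$ run over $\{-,0,1,2\}$ and put
\[
\chi_-=\sigma,\quad\chi_0=0,\quad\chi_1=i\eta_1,\quad\chi_2=i\eta_2,\quad\zeta_-=0,\qquad \lambda_j=\zeta_j^2-\chi_j(\chi_j+b).
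\]
Then
\begin{equation}\label{action}
\begin{aligned}
\partial_tp&=\chi_-p-\sigma q,&\qquad \Delta p&=\lambda_-p+k(\sigma^2-c^{-2})q,\\
\partial_tq&=-\sigma q,& \Delta q&=(k-1)\sigma^2q,\\
\partial_t\varphi_j&=\chi_j\varphi_j,& \Delta\varphi_j&=\lambda_j\varphi_j\qquad(j=0,1,2).
\end{aligned}
\end{equation}
In particular $\tau(\varphi)$ has the nonzero component $-(\zeta_0^2+m)\varphi_0$, so $\varphi$ \emph{is never minimal}.

Let $\mathcal E$ be the real vector space spanned by $p,q,\varphi_0,\varphi_1,i\varphi_1,\varphi_2,i\varphi_2$. It is invariant under $\Delta$ and $\partial_t$. The inner product of any two of its elements is constant, and its elements are orthogonal to $\partial_\theta\varphi$ and $\partial_{y_i}\varphi$. Write $\varphi_t=\partial_t\varphi$. By \eqref{ambient} and \eqref{div}, every $W_l$ belongs to $\mathcal E$, and
\begin{equation}\label{recursion}
W_l^\top=\xi_l\varphi_t,\qquad W_{l+1}=\Delta W_l+\alpha_l\varphi+\xi_l\varphi_t,\qquad \langle\nabla W_l,d\varphi\rangle=\alpha_l-b\xi_l,
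\end{equation}
where $\xi_l=\langle W_l,\varphi_t\rangle$ and $\alpha_l=\langle\Delta W_l,\varphi\rangle$ are constants.

\subsection{Reduction to four scalar equations}
For large real $z$, let $\mathcal R=(z-\Delta)^{-1}$ on $\mathcal E$ and
\[
\mathsf M(z)=\begin{pmatrix}\langle\mathcal R\varphi,\varphi\rangle&-\langle\mathcal R\varphi_t,\varphi\rangle\\ \langle\mathcal R\varphi,\varphi_t\rangle&1-\langle\mathcal R\varphi_t,\varphi_t\rangle\end{pmatrix}.
\]
We extend $\mathsf M$ to $z\in\C$ as a rational function. We also introduce the column vectors
\[
\ell_j=(1,-\chi_j)^T,\qquad \tilde\ell_j=(1,\chi_j+b)^T,
\]
where $T$ denotes transposition without conjugation. For $j=1,2$ and $x,x'\in\C$ we have $\langle x\varphi_j,x'\varphi_j\rangle=2w_j\re(x\overline{x'})$. Hence
\begin{equation}\label{M}
\mathsf M(z)=\mathsf M_0(z)+\sum_{j=1}^2w_j\left(\frac{\ell_j\ell_j^T}{z-\lambda_j}+\frac{\bar\ell_j\bar\ell_j^{\,T}}{z-\bar\lambda_j}\right).
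\end{equation}
The poles of $\mathsf M_0$ are among $\lambda_-$, $\lambda_0$ and $(k-1)\sigma^2$. All the terms of \eqref{M} depend analytically on the parameters, also across $w_j=0$.

When $w_1=w_2=0$ we have $c^2=2$, $\sigma^2=1/2$, $\lambda_-=-h$, $\lambda_0=\zeta_0=1$ and $\varphi_t=p-q$. Then \eqref{action} shows that $\mathsf M$ equals
\begin{equation}\label{Mstar}
\mathsf M_*(z)=\begin{pmatrix}-\dfrac{z-\Lambda}{(z+h)(z-1)}&-\dfrac{2b}{(z+h)(z-h+1)}\\[3mm]0&\dfrac{z-h}{z-h+1}\end{pmatrix}.
\end{equation}

We define
\[
v(z)=\begin{pmatrix}A(z)\\u(z)\end{pmatrix}=\mathsf M(z)^{-1}\begin{pmatrix}-1/z\\0\end{pmatrix}.
\]
As $z\to\infty$, $\operatorname{diag}(z,1)\mathsf M(z)\to\operatorname{diag}(-1,1)$, locally uniformly in the parameters. So $v$ is holomorphic for $|z|\geq R$, with a locally uniform radius $R>2\Lambda$, which we take larger than all the $|\lambda_j|$. When $w_1=w_2=0$,
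\begin{equation}\label{F}
v(z)=(F(z),0)^T,\qquad F(z)=\frac{(z+h)(z-1)}{z(z-\Lambda)} .
\end{equation}
Finally, for $j\in\{-,0,1,2\}$ and $v=(A,u)^T$, we set
\begin{equation}\label{Phi}
\Phi_j(z,v)=\frac{(\tilde\ell_j^Tv)(\ell_j^Tv)}{z-\lambda_j}-\frac{A+bu}z+u^2=\frac{A(A+bu)+(z-\zeta_j^2)u^2}{z-\lambda_j}-\frac{A+bu}z
\end{equation}
and
\begin{equation}\label{P}
P_j=\frac1{2\pi i}\oint_{|z|=R}z^r\,\Phi_j(z,v(z))\,dz .
\end{equation}
The numbers $P_-$ and $P_0$ are real.

\begin{lemma}\label{Lem-reduction}
If $P_-=P_0=P_1=P_2=0$, then the immersion \eqref{ansatz} is $r$-harmonic.
\end{lemma}

\begin{proof}
For large real $z$ consider the series
\[
\mathcal W=\sum_{l\geq0}W_lz^{-l-1},\qquad A=1+\frac mz-\sum_{l\geq0}\alpha_lz^{-l-2},\qquad u=\sum_{l\geq0}\xi_lz^{-l-2}.
\]
The recursion \eqref{recursion}, together with $W_0=-\Delta\varphi-m\varphi$, gives
\begin{equation}\label{W}
\mathcal W=\varphi-z\,\mathcal R(A\varphi-u\varphi_t).
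\end{equation}
The identities $\langle\mathcal W,\varphi\rangle=0$ and $\langle\mathcal W,\varphi_t\rangle=zu$ then say that $\mathsf M\,(A,u)^T=(-1/z,0)^T$. So $A$ and $u$ are indeed the components of $v$.

By \eqref{tau-hyp}, \eqref{recursion} and $\nabla_{\partial_t}W_l=\partial_tW_l-\xi_l\varphi$, the field $\tau_r(\varphi)$ is the coefficient of $z^{-1}$ in
\[
z^{r-1}\big((A+bu)\mathcal W+u\,\partial_t\mathcal W-u\varphi_t\big)-z^ru^2\varphi .
\]
Substituting \eqref{W} and using \eqref{action}, we obtain
\[
\tau_r(\varphi)=-cP_-\,p-P_0\varphi_0-P_1\varphi_1-P_2\varphi_2+xq
\]
for some real $x$. If the $P_j$ vanish, then $0=\langle\tau_r(\varphi),\varphi\rangle=-cx$, and so $\tau_r(\varphi)=0$.
\end{proof}

\begin{remark}
For $w_1=w_2=0$, the map \eqref{ansatz} covers a tube around a totally geodesic $\Hy^{m-1}\subset\Hy^{m+1}$. This tube has $|B|^2=\Lambda$ and $m^2|\mathbf H|^2=2\nu^2$. Formula \eqref{P} gives $P_-=\nu\Lambda^{r-3}\big(\Lambda^2+m\Lambda+2(r-2)\nu^2\big)$. The last factor is exactly the positive quantity from which Theorem~\ref{Th-MOR} is deduced in \cite{MOR}.
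\end{remark}

\subsection{The choice of the frequency}
In this subsection $w_1=w_2=0$, so that $b=k/\sqrt2$. For a small angle $\vartheta\neq0$ we set
\[
\lambda=\Lambda e^{i\vartheta},\qquad\eta=-\frac{\im\lambda}b,\qquad\chi=i\eta,\qquad\zeta=\sqrt{\re\lambda-\eta^2}>0 .
\]
Thus $\lambda=\zeta^2-\chi(\chi+b)$. From now on $F$ without an argument means $F(\lambda)\neq0$. We put
\[
d=(d_1,d_2)^T=\mathsf M_*(\lambda)^{-1}(1,-\chi)^T,\qquad G=d_1-\chi d_2,\qquad\tilde G=d_1+(\chi+b)d_2 .
\]
For $j\in\{-,0\}$, let $\Phi_j'$ and $\Phi_j''$ be the coefficients of $x$ and $x^2$ in the quadratic polynomial $\Phi_j\big(\lambda,(F,0)^T-xd\big)$.

\begin{lemma}\label{Lem-frequency}
If $\vartheta\neq0$ is sufficiently small, then $G\tilde G\neq0$ and the following statements hold.
\begin{itemize}
\item[(i)] The function
\[
f(s)=\frac{\lambda/\tilde G-is}{(1-isG/\lambda)^2}
\]
has a nonvanishing denominator for $s\in\R$. There is a real $s_0\neq0$ such that $\beta_0=f(s_0)$ is real and positive, and $s_0$ is an isolated zero of $\im f$ at which $\im f$ changes sign.
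\item[(ii)] The two complex numbers $\Psi_j=\Phi_j'+F\Phi_j''/\tilde G$, $j\in\{-,0\}$, are linearly independent over $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon=-b\chi=i\im\lambda$. This number is purely imaginary, and
\[
\lambda-\Lambda=\varepsilon+\frac{\varepsilon^2}{2\Lambda}+O(\varepsilon^4),\qquad\zeta^2=\Lambda+O(\varepsilon^2).
\]
From \eqref{Mstar} we obtain
\begin{align*}
d_2&=-\chi\kappa,\qquad\text{where}\quad\kappa=\frac{\lambda-h+1}{\lambda-h}=\frac32\Big(1-\frac\varepsilon6+O(\varepsilon^2)\Big),\\
d_1&=-\frac{(\lambda+h)(\lambda-1)}{\lambda-\Lambda}\Big(1+\frac{2\varepsilon}{\lambda^2-h^2}\Big)
=-\frac{2\nu^2}\varepsilon\Big(1+\Big(\frac2\nu-\frac1{2\Lambda}\Big)\varepsilon+O(\varepsilon^2)\Big).
\end{align*}
Both $G$ and $\tilde G$ are of the form $d_1(1+O(\varepsilon^2))$, and so they are nonzero.

(i) Both $a=\lambda/G$ and $\tilde a=\lambda/\tilde G$ have the expansion
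\[
-\frac{\Lambda}{2\nu^2}\Big(\varepsilon-\Big(\frac2\nu-\frac3{2\Lambda}\Big)\varepsilon^2+O(\varepsilon^3)\Big).
\]
Since $\varepsilon^2<0$ and $\Lambda>\nu$, we have $\re a<0$, $\re\tilde a<0$ and $\re(a^2)<0$. In particular $a-is\neq0$, and
\[
f(s)=\frac{a^2(\tilde a-is)}{(a-is)^2}.
\]
As $s$ runs over $\R$, the arguments of $a-is$ and $\tilde a-is$ increase from $\pi/2$ to $3\pi/2$. Choose $\arg(a^2)\in(\pi/2,3\pi/2)$. Then a continuous argument of $f$ goes from $\arg(a^2)-\pi/2>0$ to $\arg(a^2)-3\pi/2<0$. Being real analytic, it changes sign at an isolated zero $s_0$. Finally, $s_0\neq0$ because $\re f(0)=\re\tilde a<0$.

(ii) We have $G+\tilde G=2d_1+bd_2$ and $G\tilde G=d_1(d_1+bd_2)+(\lambda-\zeta^2)d_2^2$. Hence \eqref{Phi} gives
\[
\Phi_j'=-\frac{F(G+\tilde G)}{\lambda-\lambda_j}+\frac{d_1+bd_2}\lambda,\qquad
\Phi_j''=\frac{G\tilde G+(\zeta^2-\zeta_j^2)d_2^2}{\lambda-\lambda_j},
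\]
and therefore
\[
\lambda\Psi_j=\frac{\lambda F}{\lambda-\lambda_j}\Big(-\tilde G+\frac{(\zeta^2-\zeta_j^2)d_2^2}{\tilde G}\Big)+d_1+bd_2 .
\]
Recall that $(\lambda_-,\zeta_-)=(-h,0)$ and $(\lambda_0,\zeta_0)=(1,1)$. First,
\[
\lambda\Psi_-=-\frac{\nu d_1}{\lambda-\Lambda}+O(1)=\frac{2\nu^3}{\varepsilon^2}\Big(1+\Big(\frac2\nu-\frac1\Lambda\Big)\varepsilon+O(\varepsilon^2)\Big).
\]
Next, the identity $\frac2{\lambda+h}-\frac1{\lambda-1}=\frac1{\lambda F}$ yields
\[
\lambda(2\Psi_--\Psi_0)=\chi^2\kappa\left(1+\frac\kappa{\tilde G}\Big(\zeta^2+\frac{\lambda+h}{\lambda-\Lambda}\Big)\right).
\]
Here
\[
\frac1{\tilde G}\Big(\zeta^2+\frac{\lambda+h}{\lambda-\Lambda}\Big)=-\frac1\nu\Big(1+\frac{\nu-2}{2\nu}\varepsilon+O(\varepsilon^2)\Big),
\]
and so
\[
\lambda(2\Psi_--\Psi_0)=\frac{3(2\nu-3)\chi^2}{4\nu}\Big(1+\Big(\frac{3-\nu}{\nu(2\nu-3)}-\frac16\Big)\varepsilon+O(\varepsilon^2)\Big).
\]
Thus $(2\Psi_--\Psi_0)/\Psi_-$ is a nonzero real multiple of $1+K\varepsilon+O(\varepsilon^2)$, where
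\[
K=\frac{3-\nu}{\nu(2\nu-3)}-\frac16-\frac2\nu+\frac1\Lambda .
\]
As $\nu\geq2$, the first term is at most $1/\nu$, and so $K<-1/6$. Since $\varepsilon$ is imaginary, the quotient is not real for small $\vartheta\neq0$.
\end{proof}

We now fix an angle $\vartheta$ as in Lemma~\ref{Lem-frequency}. It will not depend on $r$.

\subsection{The equations for large $r$}
We work with parameters close to the \emph{base point} $w_j=0$, $\eta_j=\eta$, $\zeta_j=\zeta$ ($j=1,2$). Choose small closed discs $D_0$, $D$ and $D^*=\{\bar z:z\in D\}$, centred at $\Lambda$, $\lambda$ and $\bar\lambda$, pairwise disjoint and contained in $\{\nu<|z|<R\}$.

By \eqref{Mstar}, $\mathsf M_*$ is holomorphic for $|z|\geq\nu$, and the only zero of its determinant there is the simple zero $\Lambda$. Consequently, near the base point:
\begin{itemize}
\item[(a)] $v$ has no poles in the annulus $\nu\leq|z|\leq R$ outside the interiors of the three discs. On this set it tends uniformly to \eqref{F} as the parameters tend to the base point.
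\item[(b)] $\det\mathsf M$ has exactly one zero $\mu_0$ in $D_0$, which is simple and real.
\item[(c)] $\mathsf N(z)=\mathsf M(z)-\sum_{j=1}^2w_j\ell_j\ell_j^T/(z-\lambda_j)$ is holomorphic and invertible on $D$.
\end{itemize}
For $j,l\in\{1,2\}$ let $G_{jl}(z)=\ell_j^T\mathsf N(z)^{-1}\ell_l$. The function $z-\lambda_j+w_jG_{jj}(z)$ has exactly one zero $\hat\mu_j$ in $D$, and it is simple. The numbers $\mu_0,\hat\mu_1,\hat\mu_2$ depend analytically on the parameters.

When $w_1=w_2=0$ we have $\hat\mu_j/\mu_0=(\zeta_j^2+\eta_j^2-ib\eta_j)/\Lambda$. Since $b\zeta\neq0$, the inverse function theorem shows that
\[
w_1,\quad w_2,\quad\hat\mu_1/\mu_0,\quad\hat\mu_2/\mu_0
\]
are coordinates on the parameter space near the base point.

For each large $r$, choose $\vartheta_1,\vartheta_2\in(2\pi/r)\mathbb Z$ in such a way that, as $r\to\infty$,
\[
\vartheta_j\to\vartheta,\qquad\sqrt r\,(\vartheta_1-\vartheta_2)\to\operatorname{sign}s_0 .
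\]
Our final unknowns are $(s,\beta,Z_1,Z_2)\in\R^2\times\C^2$, with $ss_0>0$ and $\beta>0$. They determine the parameters through
\begin{equation}\label{scaling}
w_1=s(\vartheta_1-\vartheta_2),\qquad w_2=\frac\beta r,\qquad\frac{\hat\mu_j}{\mu_0}=\exp\Big(i\vartheta_j+\frac{j\log r+Z_j}r\Big)\quad(j=1,2).
\end{equation}
On any compact set of unknowns these parameters tend to the base point, and $w_1,w_2>0$ for large $r$. We use the abbreviations
\begin{gather*}
\omega=\frac{is}\lambda,\qquad\gamma=1-\omega G\neq0,\qquad Y_1=e^{Z_1-\beta\omega G^2/\lambda},\qquad Y_2=e^{Z_2+\beta\omega G^2/\lambda},\\
Q=1-\omega\tilde G-\frac{\beta\gamma^2\tilde G}\lambda=\frac{\gamma^2\tilde G}\lambda\big(f(s)-\beta\big),\\
H_1=\beta\gamma^2FY_2,\qquad H_2=F^2\Big(\frac{s^2Y_1}\lambda+\beta\gamma^2Y_2\Big(\frac{\beta\gamma^2}\lambda+2\omega\Big)\Big).
\end{gather*}
We also denote by $\rho=2\nu^2/\Lambda$ the residue of $F(z)$ at $\Lambda$.

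\begin{lemma}\label{Lem-limit}
As $r\to\infty$, uniformly on compact sets of unknowns,
\begin{align}
\frac{P_2}{r^2\mu_0^r}&\longrightarrow L_2=\gamma F^2Y_2\,Q,\label{L2}\\
\frac{w_1P_1}{r\mu_0^r}&\longrightarrow L_1=F^2\Big(-\frac{s^2\tilde G}\lambda Y_1+\beta\gamma Y_2\big((\gamma-1)Q-\omega\gamma\tilde G\big)\Big),\label{L1}\\
\frac{P_j}{r\mu_0^r}&\longrightarrow L_j=2\re\big(H_1\Phi_j'+H_2\Phi_j''\big)+\frac{\rho^2}{\Lambda(\Lambda-\lambda_j)},\qquad j\in\{-,0\}.\label{L0}
\end{align}
In the last limit, $\lambda_-=-h$ and $\lambda_0=1$.
\end{lemma}

\begin{proof}
All the estimates below are uniform on compact sets of unknowns.

\emph{Step 1: the poles in $D$.} Set
\[
v^\circ=\mathsf N^{-1}(-1/z,0)^T,\qquad F_j=\ell_j^Tv^\circ,\qquad f_j=\frac{\ell_j^Tv}{z-\lambda_j}\qquad(j=1,2).
\]
On $D$ the definition of $v$ becomes
\begin{equation}\label{v-local}
v=v^\circ-w_1f_1\,\mathsf N^{-1}\ell_1-w_2f_2\,\mathsf N^{-1}\ell_2 .
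\end{equation}
Multiplying by $\ell_1^T$ and $\ell_2^T$ and solving the resulting linear system, we find
\begin{equation}\label{fj}
\begin{gathered}
f_1=\frac{(z-\lambda_2+w_2G_{22})F_1-w_2G_{12}F_2}{\mathcal D},\\
f_2=\frac{(z-\lambda_1+w_1G_{11})F_2-w_1G_{21}F_1}{\mathcal D},
\end{gathered}
\end{equation}
where
\[
\mathcal D=(z-\lambda_1+w_1G_{11})(z-\lambda_2+w_2G_{22})-w_1w_2G_{12}G_{21}.
\]
The holomorphic functions $F_j$, $G_{jl}$, $\mathsf N^{-1}\ell_j$ and $v^\circ$ converge uniformly on $D$. The values of their limits at $\lambda$ are $F$, $G$, $d$ and $(F,0)^T$ respectively. Moreover, $z-\lambda_j+w_jG_{jj}$ is the product of $z-\hat\mu_j$ and a holomorphic function which tends uniformly to $1$.

By \eqref{scaling}, $|\hat\mu_2-\hat\mu_1|$ is comparable to $r^{-1/2}$, and
\[
rw_1^2\to s^2,\qquad\frac{w_1}{\hat\mu_2-\hat\mu_1}\to\omega .
\]
We apply Rouch\'e's theorem on $\partial D$ and on the circles $|z-\hat\mu_j|=C/r$, with $C$ large. It shows that $\mathcal D$ has exactly two zeros $\mu_1,\mu_2$ in $D$, and that $\mu_j=\hat\mu_j+O(1/r)$. The equations $\mathcal D(\mu_j)=0$ then give
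\[
\mu_1=\hat\mu_1-w_2(\omega G^2+o(1)),\qquad\mu_2=\hat\mu_2+w_2(\omega G^2+o(1)).
\]
Since $e^{ir\vartheta_j}=1$, it follows that
\begin{equation}\label{powers}
\mu_1^r=r\mu_0^r\,(Y_1+o(1)),\qquad\mu_2^r=r^2\mu_0^r\,(Y_2+o(1)).
\end{equation}

\emph{Step 2: the residues.} Each of the functions $f_j$ and $f_j\mathsf N^{-1}\ell_j$ is the quotient of a uniformly bounded holomorphic function by $(z-\mu_1)(z-\mu_2)$. So it is the sum of its two polar parts and a uniformly bounded holomorphic function. From \eqref{fj} and \eqref{v-local} we obtain the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\text{residue at }\mu_1&\text{residue at }\mu_2&\text{holomorphic part}\\\hline
w_1f_1&w_1(F+o(1))&w_2(\gamma(\gamma-1)F+o(1))&O(w_1)\\
f_2&\omega GF+o(1)&\gamma F+o(1)&O(1)\\
v&-w_1(Fd+o(1))&-w_2(\gamma^2Fd+o(1))&v^\circ+O(w_1)
\end{array}
\]
Suppose that $\phi$ and $\psi$ have simple poles at $\mu_1,\mu_2$, with residues $\phi_j,\psi_j$ and holomorphic parts $\phi^\circ,\psi^\circ$. For $\{j,l\}=\{1,2\}$, the residue of $z^r\phi\psi$ at $\mu_j$ is
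\begin{equation}\label{product}
\mu_j^r\Big(\frac{r\phi_j\psi_j}{\mu_j}+\phi_j\psi^\circ(\mu_j)+\psi_j\phi^\circ(\mu_j)+\frac{\phi_j\psi_l+\phi_l\psi_j}{\mu_j-\mu_l}\Big).
\end{equation}

Let $\Phi(z,v)$ be a polynomial of degree at most two in $v$, whose coefficients are holomorphic on $D$ and converge uniformly as $r\to\infty$. Define $\Phi'$ and $\Phi''$ from the limit polynomial, in the same way as $\Phi_j'$ and $\Phi_j''$. By the table and \eqref{product}, the residues of $z^r\Phi(z,v(z))$ at $\mu_1$ and $\mu_2$ are
\[
\mu_1^r\Big(\frac{s^2F^2}\lambda\Phi''+o(1)\Big)\quad\text{and}\quad
\mu_2^rw_2\gamma^2\Big(F\Phi'+F^2\Big(\frac{\beta\gamma^2}\lambda+2\omega\Big)\Phi''+o(1)\Big).
\]
Thus, by \eqref{powers},
\begin{equation}\label{regular}
\frac1{2\pi i}\oint_{\partial D}z^r\Phi(z,v(z))\,dz=r\mu_0^r\big(H_1\Phi'+H_2\Phi''+o(1)\big).
\end{equation}
Since $v(\bar z)=\overline{v(z)}$, the conjugate statement holds on $D^*$.

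\emph{Step 3: the two real equations.} By (a), the integral \eqref{P} is the sum of the integrals over $|z|=\nu$, $\partial D_0$, $\partial D$ and $\partial D^*$. The first is $O(\nu^r)=o(\mu_0^r)$.

On $D_0$, the function $v$ has a simple pole at $\mu_0$, whose residue tends to $(\rho,0)^T$, and a uniformly bounded holomorphic part. So for each of the four indices $j$, the contribution of $\partial D_0$ to $P_j$ is
\[
r\mu_0^{r-1}\Big(\frac{\rho^2}{\Lambda-\lambda_j}+o(1)\Big).
\]
For $j\in\{-,0\}$ we can apply \eqref{regular} on both $D$ and $D^*$. This proves \eqref{L0}.

\emph{Step 4: the two complex equations.} For $j=1,2$, the only term of \eqref{Phi} to which \eqref{regular} does not apply is the first one, on $D$. Hence
\begin{equation}\label{Pj-local}
P_j=\frac1{2\pi i}\oint_{\partial D}z^rf_j\,\psi\,dz+O(r\mu_0^r),\qquad\psi=\tilde\ell_j^Tv .
\end{equation}
By the table,
\[
\psi_1=-w_1(F\tilde G+o(1)),\qquad\psi_2=-w_2(\gamma^2F\tilde G+o(1)),\qquad\psi^\circ(\mu_l)=F+o(1).
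\]

First take $\phi=f_2$ in \eqref{product}. The residue at $\mu_1$ is $O(rw_1|\mu_1|^r)=O(r^{3/2}\mu_0^r)$. The residue at $\mu_2$ is
\[
\mu_2^r\,\gamma F^2\Big(-\frac{\beta\gamma^2\tilde G}\lambda+1-\omega\tilde G+o(1)\Big).
\]
This proves \eqref{L2}.

Next take $\phi=w_1f_1$. The residues at $\mu_1$ and $\mu_2$ are
\[
\mu_1^r\Big(-\frac{s^2F^2\tilde G}\lambda+o(1)\Big)\quad\text{and}\quad\mu_2^rw_2F^2\big(\gamma(\gamma-1)Q-\omega\gamma^2\tilde G+o(1)\big).
\]
The error in \eqref{Pj-local}, multiplied by $w_1$, is $o(r\mu_0^r)$. Now \eqref{L1} follows from \eqref{powers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-main}]
We first find a zero of the limit map $L=(L_2,L_1,L_-,L_0)$, which takes values in $\C^2\times\R^2$. Take $(s,\beta)=(s_0,\beta_0)$ as in Lemma~\ref{Lem-frequency}(i). Then $Q=0$, and so $L_2=0$. The equation $L_1=0$ becomes
\begin{equation}\label{Y1}
\frac{s^2Y_1}\lambda=-\beta\omega\gamma^2Y_2 .
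\end{equation}
When \eqref{Y1} holds, the equality $Q=0$ gives
\[
H_2=FH_1\Big(\frac{\beta\gamma^2}\lambda+\omega\Big)=\frac{FH_1}{\tilde G}.
\]
So the two remaining equations are
\[
2\re(H_1\Psi_j)=-\frac{\rho^2}{\Lambda(\Lambda-\lambda_j)},\qquad j\in\{-,0\}.
\]
By Lemma~\ref{Lem-frequency}(ii) they have a unique solution $H_1\in\C$, and it is nonzero. It determines $Y_2\neq0$, and then $Y_1\neq0$ by \eqref{Y1}. Taking logarithms we obtain $Z_1,Z_2$, and hence a zero of $L$.

Next we compute the local degree of $L$ at this zero, using $(s,\beta,Y_1,Y_2)$ as coordinates. The map $(L_1,L_-,L_0)$ is real affine in $(Y_1,Y_2)$. At $(s_0,\beta_0)$ it has exactly one zero, so its linear part is invertible. Therefore $(s,\beta,L_1,L_-,L_0)$ are local coordinates as well. In these coordinates, after dividing $L_2$ by a nonvanishing factor, $L$ is the product of the identity of $\C\times\R^2$ and the map
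\[
(s,\beta)\longmapsto f(s)-\beta=\big(\re f(s)-\beta,\ \im f(s)\big).
\]
Since $\im f$ changes sign at its isolated zero $s_0$, our zero of $L$ is isolated and has degree $\pm1$.

The left-hand sides of \eqref{L2}--\eqref{L0} are continuous in the unknowns, and they converge uniformly to $L$ on a small closed ball around this zero. By the stability of the Brouwer degree, they have a common zero in that ball for every sufficiently large $r$. The corresponding parameters satisfy $w_1,w_2>0$, and by Lemma~\ref{Lem-reduction} the immersion \eqref{ansatz} is $r$-harmonic. We have already seen that it is complete, homogeneous and not minimal.
\end{proof}

\section{Proof of the result on closed curves}\label{Sec-closed}

We start from a closed helix in $\Hy^4$ and change the ambient curvature along it, leaving the connection along it unchanged. The cut-off in the last step is an elementary instance of Gromov's local flexibility principle (see \cite{BH}).

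\begin{proof}[Proof of Theorem~\ref{Th-closed}]
\emph{Step 1: the helix.} Identify a ball in $\mathcal U$ with a ball in $\Hy^4\subset\R\times\C^2$ centred at $(1,0,0)$. For small $a_1,a_2\in(0,1)$, it contains the closed embedded unit speed curve
\[
\varphi(t)=\Big(\sqrt{1+a_1^2+a_2^2},\ a_1e^{i\eta t},\ a_2e^{2i\eta t}\Big),\qquad\eta^2(a_1^2+4a_2^2)=1 .
\]
Let $\Pi$ be the plane of vector fields along $\varphi$ spanned by $(0,ie^{i\eta t},0)$ and $(0,0,ie^{2i\eta t})$. It contains the unit tangent $T$. By \eqref{ambient}, $\nabla_T$ maps $\Pi$ into $\Pi^\perp$, and $\DD=-\nabla_T^2$ acts on $\Pi$ as
\begin{equation}\label{helix}
\operatorname{diag}(\eta^2,4\eta^2)+T\otimes T .
\end{equation}
This operator is symmetric and positive, and $T$ is not one of its eigenvectors. So it has eigenvalues $0<\lambda_1<\lambda_2$ and orthonormal eigenvectors $e_1,e_2$ such that $T=t_1e_1+t_2e_2$ with $t_1,t_2>0$.

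The fields $n_j=\nabla_Te_j/\sqrt{\lambda_j}$ form an orthonormal frame of $\Pi^\perp$, and
\[
W_l=\sum_{j=1}^2t_j\lambda_j^{l+1/2}n_j,\qquad\nabla_TW_l=-\sum_{j=1}^2t_j\lambda_j^{l+1}e_j .
\]
Let $E=-t_2e_1+t_1e_2$. For any metric with the same $1$-jet as $g$ along the curve, the fields $W_l$ are unchanged, and \eqref{tau-general} becomes
\begin{equation}\label{tau-curve}
\tau_r(\varphi)=W_{r-1}-R^N(U,T)T-R^N(V,E)T,
\end{equation}
where
\[
U=\sum_{j+l=r-2}(t_1^2\lambda_1^j+t_2^2\lambda_2^j)W_l,\qquad V=t_1t_2\sum_{j+l=r-2}(\lambda_2^j-\lambda_1^j)W_l .
\]
Since $r\geq3$, we have $V\neq0$. Hence there is a symmetric endomorphism $S$ of $\Pi^\perp$, constant in the frame $n_1,n_2$, such that
\[
SV=-(W_{r-1}+U),\qquad\|S\|=\frac{|W_{r-1}+U|}{|V|}.
\]
Indeed, we can take a suitable multiple of a reflection.

\emph{Step 2: the new curvature.} Near the curve we use the coordinates
\[
(t,x_1,x_2,y)\longmapsto\exp_{\varphi(t)}(x_1n_1+x_2n_2+yE),
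\]
with $t$ periodic, and we set
\[
g'=\langle Sx,x\rangle(dt\otimes dy+dy\otimes dt)+\|S\|^2|x|^2\,dy\otimes dy .
\]
This tensor vanishes to second order along the curve, and its only nonzero second derivatives there are in the $x$ directions. So along the curve the curvature tensors of $g+g'$ and $g$ differ by a tensor $R'$ whose only nonzero components, up to the usual symmetries, are
\[
\langle R'(n_j,X)X',n_l\rangle=-\tfrac12\,\partial_{x_j}\partial_{x_l}\,g'(X,X'),\qquad X,X'\in\Pi .
\]
In particular $R'(U,T)T=0$ and $R'(V,E)T=-SV$. By \eqref{tau-curve}, for the metric $g+g'$ we have
\[
\tau_r(\varphi)=W_{r-1}+U+SV=0 .
\]
The curve is proper because $W_0\neq0$.

\emph{Step 3: the cut-off.} Let $\varrho$ be the distance from the curve. For small $\delta>0$, choose a smooth function $\psi=\psi(\varrho)$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ for $\varrho\geq\delta$, such that
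\[
|\varrho\psi'|+|\varrho^2\psi''|\leq\delta .
\]
A slowly varying function of $\log\varrho$ has these properties. The metric $g_\delta=g+\psi g'$ agrees with $g+g'$ near the curve, and it tends to $g$ in $C^1$ as $\delta\to0$. The second derivatives of $\psi g'$ are $\psi\,\partial^2g'+O(\delta)$. Hence, on $\{\varrho\leq\delta\}$, the components of the curvature of $g_\delta$ are within $O(\delta)$ of those of $R^g+\psi R'$, where $R^g$ and $R'$ are evaluated on the curve.

We normalize the curvature operator so that it equals $-I$ for $g$. On $(\Pi^\perp\wedge T)\oplus(\Pi^\perp\wedge E)$, the curvature operator of $R^g+\psi R'$ is
\[
-\begin{pmatrix}I&\psi S\\\psi S&(1+\psi\|S\|^2)I\end{pmatrix},
\]
and on the orthogonal complement it is $-I$. It is negative definite, uniformly for $\psi\in[0,1]$. So $g_\delta$ has negative sectional curvature when $\delta$ is small.

It remains to prove the pinching statement. For a fixed helix, as $r\to\infty$,
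\[
W_{r-1}+U=r\lambda_2^{r-3/2}\big(t_2^3n_2+o(1)\big),\qquad V=r\lambda_2^{r-3/2}\big(t_1t_2^2n_2+o(1)\big),
\]
and therefore $\|S\|\to t_2/t_1$. On the other hand, if $a_2\to0$ with $a_1$ fixed, then \eqref{helix} tends to $\operatorname{diag}(a_1^{-2}+1,4a_1^{-2})$. In this limit $T$ is an eigenvector for the smaller eigenvalue, so $t_2/t_1\to0$. Choosing first $a_2$ small, then $r$ large, and finally $\delta$ small, we make all the sectional curvatures as close to $-1$ as we wish.
\end{proof}

\section{Further studies}

(i) Our proof of Theorem~\ref{Th-main} does not give an explicit value of $r_0(m)$. By Proposition~\ref{Prop-tri} it is at least $4$. It would be interesting to determine the least order for which hyperbolic space contains a homogeneous proper $r$-harmonic submanifold.

\smallskip
(ii) The orbit \eqref{ansatz} is a closed subset of $\Hy^{m+9}$ only when $\zeta_1/\zeta_0$ and $\zeta_2/\zeta_0$ are rational, and our argument does not control these ratios. We do not know whether $\Hy^n$ contains a proper $r$-harmonic submanifold which is a closed subset, or one which is compact. Theorem~\ref{Th-closed} shows that compact examples of all orders cannot be excluded by any argument which only uses that the curvature is close to $-1$.

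\smallskip
(iii) The construction needs both higher codimension and a non-unimodular group of ambient isometries. So it does not decide whether Theorem~\ref{Th-MOR} holds in $\Hy^{m+1}$ without the constancy assumptions. Nor does it settle Maeta's conjecture for complete submanifolds of $\R^n$, or the two conjectures of \cite{MOR} on hypersurfaces of spheres.

\end{document}
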